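\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}
\allowdisplaybreaks[1]

\title[Soliton resolution with nonlinear damping]{Soliton Resolution for Focusing Wave Equations with Nonlinear Damping}
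\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B40; Secondary 35L71, 35L72, 35B33, 35B44.}
\keywords{nonlinear damping; $p$-Laplacian; critical exponent; soliton resolution; infinite-time bubbling}

\begin{document}
\begin{abstract}
We describe all global finite-energy solutions of
$u_{tt}-\Delta u-\Delta_pu_t=|u|^{r-1}u$ in a bounded three-dimensional domain, for $2<p<r+1\le6$. No smallness, symmetry or a priori bound is assumed. A solution that does not blow up in finite time is bounded in terms of its total energy, and its velocity tends to zero. If $r<5$, it approaches the set of equilibria in the energy norm. If $r=5$, then along every sequence of times tending to infinity it splits, after extraction, into an equilibrium, finitely many stationary bubbles, and an error that vanishes in the energy norm. Decay and blow-up occur on open sets of data, and the threshold between them contains solutions of arbitrarily large limit energy. For $r=5$ on strictly star-shaped domains, all threshold solutions concentrate in infinite time. The main estimate bounds the $H^{-1}$ norm of $\Delta u+|u|^{r-1}u$ at one instant by the energy that remains to be dissipated. We prove the same resolution for the Georgiev--Todorova equation with friction $|u_t|^{p-2}u_t$, where $p\ge8/3$ is required when $r=5$.
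\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the solutions of a damped focusing wave equation that do not blow up. On a smooth bounded domain $\Omega\subset\R^3$ we consider
\begin{equation}\label{eq:main}
\begin{cases}
u_{tt}-\Delta u+\D(u_t)=f(u),&x\in\Omega,\quad t>0,\\
u=0,&x\in\partial\Omega,\quad t>0,\\
u(0)=u_0,\quad u_t(0)=u_1,&x\in\Omega,
\end{cases}
\end{equation}
with
\[
f(u)=|u|^{r-1}u,\quad 1<r\le5,\quad (u_0,u_1)\in\mathcal H:=H_0^1(\Omega)\times L^2(\Omega).
\]
The damping has order $p\in[2,\infty)$ and is either strong or frictional:
\[
\mathrm{(S)}\quad \D(w)=-\Delta_pw=-\operatorname{div}(|\nabla w|^{p-2}\nabla w),
\qquad
\mathrm{(F)}\quad \D(w)=|w|^{p-2}w.
\]
The exponent $r=5$ is energy critical.

The competition between nonlinear damping and a source was first settled for (F) by Georgiev and Todorova \cite{GT}. In their range of exponents, all solutions are global if $p\ge r+1$, while sufficiently negative energy forces blow-up if $p<r+1$. Levine and Serrin \cite{LS} proved global nonexistence at any negative energy in an abstract setting, and Bociu and Lasiecka \cite{BL} extended the local theory to faster growing sources. For (S), Rammaha and Wilstein \cite{RW} proved well-posedness. Rammaha, Toundykov and Wilstein \cite{RTW} obtained global solutions in the stable part of the potential well of Payne and Sattinger \cite{PS}. Recently, Liao and Zhang \cite{LZ} proved blow-up in the unstable part of the well for $2<p<r+1\le 6$, and gave a sufficient condition for blow-up at positive energy. Below the well depth, therefore, one knows which solutions are global. Above it, these results do not say what a global solution does, or even whether it stays bounded.

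More is known when the damping is linear or absent. Cazenave \cite{Caz} bounded the global solutions of the undamped equation for $r\le3$. For linear weak and strong damping, Gazzola and Squassina \cite{GS} proved that global solutions are bounded and, for subcritical sources, approach the equilibria. Boundedness and subsequential convergence under nonlinear friction were studied by Esquivel-Avila \cite{EA} and Yu \cite{Yu}.

At the critical exponent, orbits need not be compact, and one expects a decomposition into an equilibrium and concentrating bubbles. For bounded nonradial solutions of the undamped wave equation, Duyckaerts, Jia, Kenig and Merle \cite{DJKM} proved soliton resolution along one sequence of times. Decompositions along every sequence of times were obtained by Jendrej, Lawrie and Schlag \cite{JLS} for the harmonic map heat flow. Aryan \cite{Ar} obtained them for $\dot H^1$-bounded solutions of the critical heat equation, strengthening earlier work of Ishiwata. We are not aware of a bubble decomposition for a wave equation with nonlinear damping, or of a description of the global solutions of (S) above the well depth for any $p>2$.

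Two obstacles arise in case (S).
\begin{enumerate}
\item The damping force lies in $W^{-1,p'}(\Omega)$, where $p'=p/(p-1)$. For $p>2$ this space is larger than $H^{-1}(\Omega)$. Small dissipation thus does not directly yield even one Palais--Smale sequence. The displacement is not smoothed by the flow, and the total energy does not control its norm.
\item No single time scale governs the dynamics. Scaling assigns the relaxation time $\lambda^{-3(p-2)/(2p-2)}$ to a structure of unit energy and width $\lambda$. Concentrated structures are therefore nearly frozen on intervals of fixed length, whether or not they are stationary.
\end{enumerate}

Our argument has three parts.
\begin{enumerate}
\item The shifted multiplier of \cite{LZ} identifies the long-time mean of $\|u\|_{r+1}^{r+1}$. A rising sun argument then selects times at which this quantity takes a prescribed value and dominates all its forward averages. These times replace an a priori bound. The idea of examining a solution at a prescribed level of its norm goes back to Fila \cite{Fi} in the parabolic setting.
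\item At such a time, we average the equation over windows of every length and match each level set of $|\nabla(-\Delta)^{-1}(\Delta u+f(u))|$ with its own window. Hardy's inequality sums the contributions of all windows to the remaining dissipation. This is a nonlinear form of the trace method of interpolation \cite{LP}, and it loses nothing at $r=5$.
\item For friction, the velocity gradient is not controlled, and we argue by compactness. For $r<5$ we telescope over dyadic windows. For $r=5$ we combine a profile decomposition with the countability of the bubble energies, as Aryan \cite{Ar} does for the heat flow.
\end{enumerate}

Section~\ref{sec2} fixes the setting and states the results, which are proved in Section~\ref{sec3}. The appendix contains three facts about the critical Sobolev embedding.

\section{Preliminaries and main results}\label{sec2}

\subsection{Weak solutions and local theory}
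The norm of $L^\ell$ is denoted by $\|\cdot\|_\ell$, and $H_0^1(\Omega)$ carries the norm $\|\nabla\cdot\|_2$. Functions on $\Omega$ are extended by zero. Put
\[
q=r+1,\qquad \kappa=\frac12-\frac1q .
\]
Let $X=W_0^{1,p}(\Omega)$ with norm $\|\nabla\cdot\|_p$ in case (S), and let $X=L^p(\Omega)$ in case (F). In both cases $X\hookrightarrow L^2(\Omega)$ and $\|\D(w)\|_{X^*}\le\|w\|_X^{p-1}$. Define
\[
J(w)=\frac12\|\nabla w\|_2^2-\frac1q\|w\|_q^q,\qquad
I(w)=\langle J'(w),w\rangle=\|\nabla w\|_2^2-\|w\|_q^q,
\]
so that $J'(w)=-\Delta w-f(w)$. Along a solution we write
\[
\mathcal E(t)=\frac12\|u_t(t)\|_2^2+\frac12\|\nabla u(t)\|_2^2,\qquad N(t)=\|u(t)\|_q^q .
\]
The total energy is
\begin{equation}\label{eq:E}
E=\mathcal E-\frac Nq=\frac12\|u_t\|_2^2+\frac12I(u)+\kappa N .
\end{equation}

\begin{definition}[Weak solution]
A solution of \eqref{eq:main} on $[0,T)$ is a distributional solution with the given data such that
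\[
(u,u_t)\in C([0,T);\mathcal H),\qquad u_t\in L^p_{\rm loc}([0,T);X),
\]
and
\[
E(t)+\int_0^t\|u_t(s)\|_X^p\dd s=E(0),\qquad 0\le t<T.
\]
For a global solution we set $E_\infty=\lim_{t\to\infty}E(t)\in[-\infty,E(0)]$.
\end{definition}

The following known results are used only in Theorem~\ref{thm:class} and its corollary.

\begin{theorem}[\cite{RW,LZ}]\label{thm:known}
Consider {\rm(S)} with $2<p<r+1\le6$.
\begin{enumerate}
\item Each $U_0\in\mathcal H$ generates a unique maximal solution on $[0,\Tmax)$, and $\mathcal E$ is unbounded if $\Tmax<\infty$. The set $\{(t,U_0):t<\Tmax(U_0)\}$ is open in $[0,\infty)\times\mathcal H$, and $(t,U_0)\mapsto(u(t),u_t(t))\in\mathcal H$ is continuous on it.
\item If $E(0)<0$, then $\Tmax<\infty$.
\end{enumerate}
\end{theorem}

Part (i) is the Hadamard well-posedness theorem of \cite{RW}, iterated with the uniform existence time of \cite[Lemma~A.2]{LZ}. Part (ii) is \cite[Theorem~2.5]{LZ}.

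\subsection{Equilibria and bubbles}
Let $R$ be the best constant in $\|w\|_q^q\le R\|\nabla w\|_2^q$ on $H_0^1(\Omega)$. The depth of the potential well is
\[
d=\inf_{w\ne0}\sup_{\mu\ge0}J(\mu w)=\kappa s_0^2,\qquad s_0=R^{-1/(r-1)} .
\]
An \emph{equilibrium} is a function $\phi\in H_0^1(\Omega)$ with $J'(\phi)=0$. It satisfies $J(\phi)=\kappa\|\phi\|_q^q\ge0$.

For $r=5$, a \emph{bubble} is a nonzero solution $U\in\dot H^1(\R^3)$ of $-\Delta U=U^5$. We write
\[
U_{y,\lambda}(x)=\lambda^{-1/2}U\bigl((x-y)/\lambda\bigr).
\]
Every bubble satisfies $\|\nabla U\|_2^2=\|U\|_6^6=3J(U)\ge3d$. Testing its equation with its positive and negative parts shows that $J(U)\ge2d$ if $U$ changes sign. By \cite{CGS}, the bubbles of one sign are the functions $\pm W_{y,\lambda}$, where $W(x)=(1+|x|^2/3)^{-1/2}$ and $J(W)=d$.

\begin{definition}[Resolution]\label{def:res}
A global solution \emph{resolves into stationary states} if
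\begin{equation}\label{eq:PS}
\sup_{t\ge0}\mathcal E(t)<\infty,\qquad
\lim_{t\to\infty}\bigl(\|u_t(t)\|_2+\|\Delta u(t)+f(u(t))\|_{H^{-1}}\bigr)=0 .
\end{equation}
\end{definition}

To explain the name, note that under \eqref{eq:PS}, $u(t_n)$ is a bounded Palais--Smale sequence for \emph{every} sequence $t_n\to\infty$. If $r<5$, such sequences are precompact. Then $u(t)$ converges in $H_0^1(\Omega)$ to a compact connected set of equilibria of energy $E_\infty$.

If $r=5$, Struwe's global compactness theorem \cite{St84,St} applies; see also \cite{Ge}. Along a subsequence there are an equilibrium $\phi$, bubbles $U^1,\dots,U^k$ with $k\ge0$, points $x_n^j\in\Omega$ and scales $\lambda_n^j\to0$ such that
\begin{equation}\label{eq:dec}
\Bigl\|u(t_n)-\phi-\sum_{j=1}^kU^j_{x_n^j,\lambda_n^j}\Bigr\|_{\dot H^1(\R^3)}\to0,
\qquad E_\infty=J(\phi)+\sum_{j=1}^kJ(U^j),
\end{equation}
and
\begin{equation}\label{eq:orth}
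\frac{\lambda_n^i}{\lambda_n^j}+\frac{\lambda_n^j}{\lambda_n^i}+\frac{|x_n^i-x_n^j|^2}{\lambda_n^i\lambda_n^j}\to\infty,\qquad i\ne j.
\end{equation}

\subsection{Main results}

\begin{theorem}[Resolution for $p$-Laplacian damping]\label{thm:S}
Consider {\rm(S)} with $p\ge2$ and $1<r\le5$. Let $u$ be a global solution with $E_\infty>-\infty$. Then $E_\infty\ge0$, and $u$ resolves into stationary states. More precisely,
\begin{equation}\label{eq:rate}
\|u_t(t)\|_2^2+\|\Delta u(t)+f(u(t))\|_{H^{-1}}^2\le C\bigl(E(t)-E_\infty\bigr)^{1/p},\qquad t\ge0,
\end{equation}
where $C$ depends only on $\Omega,p,r$ and $\sup\mathcal E$. If $2<p<6$, there are also $C_0,\gamma>0$, depending only on $\Omega,p,r$, such that
\begin{equation}\label{eq:univ}
\mathcal E(t)\le C_0\bigl(1+E(t)\bigr)^\gamma,\qquad t\ge0.
\end{equation}
\end{theorem}

In the range of \cite{LZ}, the hypothesis on $E_\infty$ is automatic, and all initial data can be classified.

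\begin{theorem}[Classification at arbitrary energy]\label{thm:class}
Consider {\rm(S)} with $2<p<r+1\le6$. Then $\mathcal H$ is the disjoint union of the sets of data
\begin{align*}
\mathscr A&=\{\Tmax=\infty\text{ and }\mathcal E(t)\to0\},\\
\mathscr B&=\{\Tmax<\infty\text{ and }E(t)\to-\infty\},\\
\mathscr T&=\{\Tmax=\infty,\ u\text{ resolves into stationary states, and }E_\infty\ge d\}.
\end{align*}
Moreover:
\begin{enumerate}
\item $\mathscr A$ and $\mathscr B$ are open, and every ray $\{\mu(u_0,u_1):\mu>0\}$ with $u_0\ne0$ meets $\mathscr T$.
\item For every $\Lambda>0$ there is an integer $m$ such that every subspace of $H_0^1(\Omega)$ of dimension $m+1$ contains some $u_0$ with $(u_0,0)\in\mathscr T$ and $E_\infty\ge\Lambda$.
\end{enumerate}
\end{theorem}

The next statement shows that bubbles do occur in \eqref{eq:dec}. For analogous phenomena in the heat equation, see \cite{NST,CDM}.

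\begin{corollary}[Bubbling in infinite time]\label{cor:bubble}
Consider {\rm(S)} with $2<p<6$ and $r=5$, and let $\Omega$ be strictly star-shaped. For all data in $\mathscr T$, \eqref{eq:dec} holds with $\phi=0$ and $k\ge1$. There are such data in $C_c^\infty(\Omega)\times\{0\}$ for which the total energy of the bubbles is arbitrarily large. There are also such data for which
\begin{equation}\label{eq:one}
\|u(t)-W_{x(t),\lambda(t)}\|_{\dot H^1(\R^3)}+\|u_t(t)\|_2+\lambda(t)\to0\quad\text{as }t\to\infty,
\end{equation}
with suitable $x(t)\in\Omega$ and $\lambda(t)>0$.
\end{corollary}

\begin{theorem}[Resolution for frictional damping]\label{thm:F}
Consider {\rm(F)}, and assume that either $1<r<5$ and $p\ge2$, or $r=5$ and $p\ge8/3$. Every global solution with $E_\infty>-\infty$ satisfies $E_\infty\ge0$ and resolves into stationary states. If $p<r+1$, this applies to every global solution.
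\end{theorem}

\begin{remark}[Scope of the results]
Theorems~\ref{thm:S} and~\ref{thm:F} do not use uniqueness. They include the damping-dominated range $p\ge r+1$, where a global solution either resolves or satisfies $E(t)\to-\infty$. As in \cite{Ar,JLS}, the profiles in \eqref{eq:dec} may depend on the sequence of times. The case (F) with $r=5$ and $2\le p<8/3$ is not covered. There the friction disappears under the rescaling of a concentrating bubble.
\end{remark}

\section{Proofs of the main results}\label{sec3}
In the next four lemmas, $u$ is a global solution. From Lemma~\ref{lem:mean} on we assume $E_\infty>-\infty$ and set
\[
\delta(t)=E(t)-E_\infty=\int_t^\infty\|u_t(s)\|_X^p\dd s,\qquad N_\infty=E_\infty/\kappa .
\]
The first lemma is the multiplier identity of \cite[Lemma~3.1]{LZ}, stated for both dampings.

\begin{lemma}[Shifted multiplier]\label{lem:mult}
Let $\eta\in H_0^1(\Omega)$ satisfy $u_0-\eta\in X$, and put $v=u-\eta$. Then $Y=\int_\Omega u_tv\dd x$ is locally absolutely continuous, and
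\begin{equation}\label{eq:Y}
Y'=\|u_t\|_2^2-I(u)+\langle J'(u),\eta\rangle-\langle\D(u_t),v\rangle\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Let $V=H_0^1(\Omega)\cap X$, in which $C_c^\infty(\Omega)$ is dense. Since $v(t)=u_0-\eta+\int_0^tu_t$, we have $v\in C([0,\infty);V)$. The equation gives $u_{tt}=-J'(u)-\D(u_t)\in L^{p'}_{\rm loc}([0,\infty);V^*)$. The product rule holds when $v$ is replaced by a mollification in time. These mollifications converge to $v$ in $V$, and their derivatives converge to $u_t$ in $L^2$, locally uniformly in time. Hence $Y'=\|u_t\|_2^2+\langle u_{tt},v\rangle$, which is \eqref{eq:Y}.
\end{proof}

Call a time $t$ \emph{$K$-regular} if
\[
\frac1\tau\int_t^{t+\tau}N(s)\dd s\le K\qquad\text{for every }\tau>0 .
\]
By continuity, this implies $N(t)\le K$.

\begin{lemma}[Mean value and regular times]\label{lem:mean}
We have
\begin{equation}\label{eq:mean}
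\lim_{T\to\infty}\frac1T\int_0^TN(t)\dd t=N_\infty .
\end{equation}
In particular $E_\infty\ge0$. If $N(t_0)>K>N_\infty$, there is a $K$-regular time $t_*>t_0$ with $N(t_*)=K$.
\end{lemma}

\begin{proof}
Take $v_0\in C_c^\infty(\Omega)$ and $\eta=u_0-v_0$ in Lemma~\ref{lem:mult}. For $t\ge t_1$, H\"older's inequality gives
\[
\|v(t)\|_X\le\|v(t_1)\|_X+t^{1/p'}\delta(t_1)^{1/p}.
\]
Since $t_1$ is arbitrary, $\sup_{[0,T]}\|v\|_X=o(T^{1/p'})$. Therefore
\[
\int_0^T|\langle\D(u_t),v\rangle|\dd t\le T^{1/p}\delta(0)^{1/p'}\sup_{[0,T]}\|v\|_X=o(T).
\]
Because $\|u_t\|_2\in L^p(0,\infty)$, we also have $\int_0^T\|u_t\|_2^2\dd t=o(T)$, and there are $T_n\in[n,n+1]$ along which $\|u_t(T_n)\|_2$ is bounded. Then $Y(T_n)=o(T_n)$.

By \eqref{eq:E} and $E\le E(0)$, we have $\|J'(u)\|_{H^{-1}}\le C(1+N)$. Let $m_n=T_n^{-1}\int_0^{T_n}N\dd t$. Integrating \eqref{eq:Y} and using \eqref{eq:E}, we find
\[
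|\kappa m_n-E_\infty|\le C\|\nabla\eta\|_2(1+m_n)+o(1),
\]
with $C$ independent of $\eta$. Since $\|\nabla\eta\|_2$ can be taken arbitrarily small, $m_n$ is bounded and tends to $N_\infty$. As $N\ge0$ and $T_{n+1}/T_n\to1$, this proves \eqref{eq:mean}.

For the last assertion, consider the $C^1$ function $t\mapsto\int_{t_0}^t(N-K)\dd s$ on $[t_0,\infty)$. Its derivative at $t_0$ is positive, and it tends to $-\infty$ by \eqref{eq:mean}. Any point $t_*$ at which it attains its maximum has the required properties.
\end{proof}

Fix a nonnegative $\chi\in C_c^\infty(0,1)$ with integral one. For a given time $t$ and $\tau>0$, write
\[
[h]_\tau=\int_0^1\chi(s)h(t+\tau s)\dd s,\qquad
\omega(\tau)=\Bigl(\frac1\tau\int_t^{t+\tau}\|u_t(s)\|_X^{p-1}\dd s\Bigr)^{1/(p-1)} .
\]

\begin{lemma}[The averaged equation]\label{lem:av}
For every $\tau>0$,
\begin{gather}
[J'(u)]_\tau=-[u_{tt}]_\tau-[\D(u_t)]_\tau,\label{eq:av}\\
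\sup_{0\le s\le\tau}\|u(t+s)-u(t)\|_X\le\tau\omega(\tau),\label{eq:av1}\\
\|[u_{tt}]_\tau\|_X\le C\tau^{-1}\omega(\tau),\qquad
\|[\D(u_t)]_\tau\|_{X^*}\le C\omega(\tau)^{p-1}.\label{eq:av2}
\end{gather}
Furthermore,
\begin{equation}\label{eq:hardy}
\sup_{\tau>0}\tau\omega(\tau)^p\le\delta(t),\qquad\int_0^\infty\omega(\tau)^p\dd\tau\le C\delta(t).
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{eq:av} is the equation. Since
\[
[u_{tt}]_\tau=-\tau^{-1}\int_0^1\chi'(s)u_t(t+\tau s)\dd s
\]
and $p-1\ge1$, H\"older's inequality gives \eqref{eq:av1}, \eqref{eq:av2} and the first bound in \eqref{eq:hardy}. The second bound is Hardy's inequality in $L^{p'}(0,\infty)$, applied to $s\mapsto\|u_t(t+s)\|_X^{p-1}$.
\end{proof}

We now come to the main estimate. Put $\sigma_0=3$ if $p\ge6$. If $p<6$, choose $\sigma_0$ with $\max\{1,3-6/p\}<\sigma_0<2$. Let $\sigma=\min\{r,\sigma_0\}$. Then
\begin{equation}\label{eq:sigma}
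1<\sigma\le 3,\qquad 0\le\frac{r-\sigma}q<\frac1p+\frac13 .
\end{equation}
The last inequality is trivial if $\sigma=r$. Otherwise it follows from $(r-\sigma)/q\le(5-\sigma)/6$ and $\sigma>3-6/p$.

\begin{lemma}[Control of the force by the future dissipation]\label{lem:key}
Consider {\rm(S)}. Let $M\ge1$, let $t$ be $M^q$-regular, and write $\delta=\delta(t)$. Then, for every $\varepsilon\in(0,1]$,
\begin{equation}\label{eq:key}
\|J'(u(t))\|_{H^{-1}}^2\le C\Bigl(\varepsilon^2M^{2r}+\varepsilon^{1-\sigma}M^{r-1}\delta+M^{(r-1)(1+1/p)}\delta^{2/p}\Bigr),
\end{equation}
where $C$ depends only on $\Omega,p,r$.
\end{lemma}

\begin{proof}
Let $\G$ be the inverse of the Dirichlet Laplacian $-\Delta$. It is an isomorphism from $W^{-1,\ell}(\Omega)$ onto $W_0^{1,\ell}(\Omega)$ for $1<\ell<\infty$. The gradient bound for the Green function \cite{GW} gives
\begin{equation}\label{eq:green}
|\nabla\G g|\le C\mathcal P|g|,\qquad \mathcal Pg(x)=\int_\Omega\frac{g(y)}{|x-y|^2}\dd y .
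\end{equation}
By the Hardy--Littlewood--Sobolev inequality, $\mathcal P$ maps $L^{6/5}$ to $L^2$ and $L^\nu$ to $L^p$, where $1/\nu=1/p+1/3$.

Set $a=u(t)$, $z=u-a$ and $F=|\nabla\G J'(a)|$, so that $\|F\|_2=\|J'(a)\|_{H^{-1}}$. Since $J'(u)=J'(a)-\Delta z-(f(u)-f(a))$, identity \eqref{eq:av} becomes
\begin{equation}\label{eq:split}
\G J'(a)=-[z]_\tau+\G[f(u)-f(a)]_\tau-\G[u_{tt}]_\tau-\G[\D(u_t)]_\tau .
\end{equation}
The left side does not depend on $\tau$. Put
\[
B_\tau=|\nabla\G[\D(u_t)]_\tau|,\qquad \tau_0=M^{-(r-1)/2},\qquad L=\varepsilon^{1-\sigma}M^{r-1}.
\]
Then $L\ge\tau_0^{-2}\ge1$. By \eqref{eq:av2} and the regularity of $t$,
\begin{equation}\label{eq:B}
\|B_\tau\|_{p'}^{p'}\le C\omega(\tau)^p,\qquad
\bigl[(\|a\|_q+\|z\|_q)^{r-1}\bigr]_\tau\le CM^{r-1}.
\end{equation}

\emph{Step 1: the shortest window.} We have
\begin{equation}\label{eq:f}
|f(u)-f(a)|\le r(|a|+|z|)^{r-1}|z| .
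\end{equation}
Since $X\hookrightarrow H_0^1\hookrightarrow L^q$, it follows that
\[
\|f(u)-f(a)\|_{H^{-1}}\le C(\|a\|_q+\|z\|_q)^{r-1}\|z\|_X .
\]
Take $\tau=\tau_0$ in \eqref{eq:split}. Lemma~\ref{lem:av} and \eqref{eq:B} give $F\le A+B_{\tau_0}$ for a function $A\ge0$ with
\begin{equation}\label{eq:A}
\|A\|_2^2\le C\bigl(\tau_0+M^{r-1}\tau_0+\tau_0^{-1}\bigr)^2\omega(\tau_0)^2
\le CM^{(r-1)(1+1/p)}\delta^{2/p}.
\end{equation}
If $p=2$, then $\|B_{\tau_0}\|_2^2\le C\delta/\tau_0\le CL\delta$, and the proof is complete. From now on let $p>2$.

\emph{Step 2: longer windows.} Separating the cases $|z|\le\varepsilon|a|$ and $|z|>\varepsilon|a|$ in \eqref{eq:f}, we obtain
\begin{equation}\label{eq:f2}
|f(u)-f(a)|\le C\varepsilon|a|^r+C\varepsilon^{1-\sigma}Q,\qquad Q=(|a|+|z|)^{r-\sigma}|z|^\sigma .
\end{equation}
By \eqref{eq:sigma}, the relation $\sigma/\ell=1/\nu-(r-\sigma)/q$ defines an exponent $\ell\in(1,\infty)$. It satisfies
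\[
\frac1\ell\ge\frac1\sigma\Bigl(\frac1p-\frac13\Bigr)+\Bigl(1-\frac1\sigma\Bigr)\frac1q ,
\]
because this inequality is equivalent to $r\le5$. The Gagliardo--Nirenberg inequality therefore gives $\|z\|_\ell\le C\|z\|_X^\vartheta\|z\|_q^{1-\vartheta}$ for some $\vartheta\in[0,1/\sigma]$. As $\|z\|_q\le C\|z\|_X$, we may take $\vartheta=1/\sigma$. Hence
\begin{equation}\label{eq:Q}
\|Q\|_\nu\le(\|a\|_q+\|z\|_q)^{r-\sigma}\|z\|_\ell^\sigma\le C(\|a\|_q+\|z\|_q)^{r-1}\|z\|_X .
\end{equation}
Insert \eqref{eq:f2} into \eqref{eq:split}, and use \eqref{eq:green}, \eqref{eq:B}, \eqref{eq:Q} and Lemma~\ref{lem:av}. For every $\tau\ge\tau_0$ this yields
\begin{equation}\label{eq:long}
F\le\Gamma+A_\tau+B_\tau,\qquad
\|A_\tau\|_p\le C(\tau+L\tau+\tau^{-1})\omega(\tau)\le CL\tau\omega(\tau).
\end{equation}
Here $\Gamma=C\varepsilon\mathcal P(|a|^r)$ is \emph{independent of $\tau$}. Since $6r/5\le q$,
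\begin{equation}\label{eq:Gamma}
\|\Gamma\|_2\le C\varepsilon M^r .
\end{equation}

\emph{Step 3: matching levels with windows.} Let $\theta=2-p'>0$, and note that $p\theta=p-p'$. We cover $\Omega$ by three sets. On $\{F\le2\Gamma\}$ we use \eqref{eq:Gamma}. On $\{F^\theta\le L\tau_0\}$, Step 1 gives $F\le2A$ or $F\le2B_{\tau_0}$, so
\[
F^2\le4A^2+L\tau_0(2B_{\tau_0})^{p'} .
\]
By \eqref{eq:B} and \eqref{eq:hardy}, the integral of the right side is at most $4\|A\|_2^2+CL\delta$.

It remains to treat $\Omega'=\{F>2\Gamma,\ F^\theta>L\tau_0\}$. For $\tau\ge\tau_0$ let
\[
\Omega_\tau=\{x\in\Omega':F(x)^\theta\le L\tau\le2F(x)^\theta\}.
\]
Almost everywhere on $\Omega_\tau$, \eqref{eq:long} gives $F\le4A_\tau$ or $F\le4B_\tau$. In the first case $F^{p'}=(F/F^\theta)^p\le(8A_\tau/(L\tau))^p$. Consequently
\[
\int_{\Omega_\tau}F^{p'}\dd x\le C\omega(\tau)^p .
\]
A point $x\in\Omega'$ belongs to $\Omega_\tau$ exactly when $\tau$ lies in a subinterval of $(\tau_0,\infty)$ of length $F(x)^\theta/L$. Tonelli's theorem and \eqref{eq:hardy} now give
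\[
\frac1L\int_{\Omega'}F^2\dd x=\int_{\tau_0}^\infty\int_{\Omega_\tau}F^{p'}\dd x\dd\tau\le C\delta .
\]
Adding the three contributions and using \eqref{eq:A} proves \eqref{eq:key}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:S}}
Lemma~\ref{lem:mean} gives $E_\infty\ge0$, so $\delta(t)\le E(t)$. Suppose that
\begin{equation}\label{eq:K}
N(t_0)>K\ge1+2E(t_0)/\kappa .
\end{equation}
Then $K>N_\infty$, and there is a $K$-regular time $t_*>t_0$ with $N(t_*)=K$. By \eqref{eq:E}, $I(u(t_*))\le-\kappa K$. In particular $\|\nabla u(t_*)\|_2^2\le K$, and so
\[
\|J'(u(t_*))\|_{H^{-1}}^2\ge\frac{I(u(t_*))^2}{\|\nabla u(t_*)\|_2^2}\ge\kappa^2K .
\]
Apply Lemma~\ref{lem:key} at $t_*$ with $M=K^{1/q}$ and $\varepsilon=cM^{-(r-1)/2}$. The first term in \eqref{eq:key} equals $Cc^2K$, and it is absorbed if $c=c(\Omega,p,r)$ is small. Since $\delta(t_*)\le\delta(t_0)$, we obtain
\begin{equation}\label{eq:M}
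M^q\le C\Bigl(M^{(r-1)(\sigma+1)/2}\delta(t_0)+M^{(r-1)(1+1/p)}\delta(t_0)^{2/p}\Bigr).
\end{equation}
For the fixed value $K=1+2E(0)/\kappa$, this fails when $t_0$ is large, because $\delta(t_0)\to0$. Hence $N$ is bounded, and so is $\mathcal E=E+N/q$.

If $2<p<6$, then $\sigma<2$, and both exponents of $M$ on the right of \eqref{eq:M} are smaller than $3(r-1)/2\le q$. Thus every $K$ as in \eqref{eq:K} satisfies $K\le C(1+E(t_0))^\gamma$, where $C$ and $\gamma\ge1$ depend only on $\Omega,p,r$. A bound of the same form follows for $N(t_0)$, which proves \eqref{eq:univ}.

We return to general $p\ge2$ and allow the constants to depend on $\sup\mathcal E$. Every time $t$ is $M^q$-regular for $M^q=1+\sup N$. Use Lemma~\ref{lem:key} with $\varepsilon=\min\{1,\delta^{1/4}\}$, or let $\varepsilon\to0$ if $\delta=0$. Since $\sigma\le3$ and $\delta$ is bounded,
\[
\|J'(u(t))\|_{H^{-1}}^2\le C(\delta^{1/2}+\delta^{2/p})\le C\delta^{1/p}.
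\]
Finally, choose $s\in[t,t+1]$ with $\|u_t(s)\|_2\le C\delta^{1/p}$. By \eqref{eq:av1} and \eqref{eq:hardy}, $\|\nabla(u(s)-u(t))\|_2\le C\delta^{1/p}$. As $J$ is Lipschitz on bounded sets,
\[
\tfrac12\|u_t(t)\|_2^2=\tfrac12\|u_t(s)\|_2^2+E(t)-E(s)+J(u(s))-J(u(t))\le C\delta^{1/p}.
\]
This proves \eqref{eq:rate}, and hence \eqref{eq:PS}.\qed

\subsection{Threshold solutions}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Suppose that $\Tmax<\infty$ and $E$ is bounded below. Then $u_t\in L^1(0,\Tmax;H_0^1(\Omega))$, so $N$ and $\mathcal E$ are bounded. This contradicts Theorem~\ref{thm:known}(i). Hence every nonglobal solution has its data in $\mathscr B$.

A global solution has $E\ge0$ by Theorem~\ref{thm:known}(ii), so Theorem~\ref{thm:S} applies. Then $I(u(t))\to0$, and by \eqref{eq:E} both $N(t)$ and $\|\nabla u(t)\|_2^2$ tend to $N_\infty$. Sobolev's inequality gives $N_\infty\le RN_\infty^{q/2}$. Thus either $N_\infty=0$ and the data lie in $\mathscr A$, or $E_\infty\ge\kappa s_0^2=d$ and they lie in $\mathscr T$.

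(i) The set $\mathscr B$ consists of the data whose orbit enters $\{E<0\}$, so it is open. Since $J\ge d$ on the sphere $\|\nabla w\|_2=s_0$, the open neighborhood $\{E<d,\ \|\nabla u\|_2<s_0\}$ of the origin is forward invariant. Solutions in it are bounded, hence global, and have $E_\infty<d$. Thus $\mathscr A$ consists of the data whose orbit enters this neighborhood, and it is open as well. A ray with $u_0\ne0$ lies in $\mathscr A$ for small $\mu$ and has negative energy for large $\mu$. Being connected, it meets $\mathscr T$.

(ii) We follow the Lusternik--Schnirelmann scheme, with the flow as the deformation. By Lemma~\ref{lem:genus}, the set
\[
\Sigma=\{w\in H_0^1(\Omega):\|w\|_q=1,\ \|\nabla w\|_2^2\le2\Lambda+1\}
\]
admits an odd continuous map into $\R^m\setminus\{0\}$ for some $m$. Let $Z\subset H_0^1(\Omega)$ be a subspace of dimension $m+1$. For $z\in Z$, let $u^z$ and $E^z$ be the solution with data $(z,0)$ and its energy. If the assertion fails for $Z$, then every $E^z$ eventually drops below $\Lambda$.

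Let $\tau(z)=\inf\{t:E^z(t)\le-1\}\in[0,\infty]$. This time is infinite for global solutions and smaller than $\Tmax$ for the others. We have $E^z(t)>-1$ for $t<\tau(z)$. We also have $E^z(t)<-1$ for $\tau(z)<t<\Tmax$, since otherwise $u^z$ would be an equilibrium of negative energy on $[\tau(z),t]$. By continuous dependence, $\tau:Z\to[0,\infty]$ is continuous.

The sets
\[
O_T=\bigl\{z\in Z:E^z(\min\{T,\tau(z)\})<\Lambda\bigr\}
\]
are therefore open. They increase with $T$ and cover $Z$. Outside a ball of $Z$ we have $J\le-1$ and $\tau=0$, so $O_0$ has compact complement. Hence $O_T=Z$ for some $T$.

The map $w(z)=u^z(\min\{T,\tau(z)\})$ is odd and continuous, and $w(z)=z$ for large $z$. Thus $\{z:\|w(z)\|_q<1\}$ is a bounded symmetric open neighborhood of $0$ in $Z$. By \eqref{eq:E}, $w$ maps its boundary into $\Sigma$. We obtain an odd continuous map from this boundary into $\R^m\setminus\{0\}$, which contradicts the Borsuk--Ulam theorem.
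\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bubble}]
By Pohozaev's theorem \cite[Chapter~III, \S1]{St}, the only equilibrium is $0$. Since $E_\infty\ge d$ on $\mathscr T$, \eqref{eq:dec} holds with $\phi=0$ and $k\ge1$. Theorem~\ref{thm:class}(ii), applied to subspaces of $C_c^\infty(\Omega)$, gives arbitrarily large bubble energy.

Next choose $w\in C_c^\infty(\Omega)\setminus\{0\}$ with $\sup_{\mu\ge0} J(\mu w)<2d$, and then $\mu$ with $(\mu w,0)\in\mathscr T$. This solution has $E_\infty<2d$. Every decomposition \eqref{eq:dec} therefore contains exactly one bubble, which can be taken to be $\pm W$. The continuous function $\int_\Omega|u(t)|^5u(t)\dd x$ has no limit points other than $\pm3d$, so the sign does not depend on the sequence. Replacing $u$ by $-u$ if necessary, we conclude that
\[
\inf_{y\in\Omega,\ \lambda>0}\bigl(\|u(t)-W_{y,\lambda}\|_{\dot H^1}+\lambda\bigr)\to0 .
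\]
This gives \eqref{eq:one}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:F}}
In Steps 1--5 we assume $E_\infty>-\infty$, so that $E_\infty\ge0$ by Lemma~\ref{lem:mean}. Constants may now depend on the solution.

\smallskip
\emph{Step 1: profiles at regular times are stationary.} Let $t_n\to\infty$ be $K$-regular for a fixed $K$. By \eqref{eq:E}, $\mathcal E(t_n)$ is bounded. If $r=5$, apply Proposition~\ref{prop:profile} to $u(t_n)$, and let $U$ be a profile with parameters $(x_n,\lambda_n)$. If $r<5$, let $U$ be a weak limit of $u(t_n)$, and take $(x_n,\lambda_n)=(0,1)$.

A profile is nonzero, and the rescaled functions vanish outside $\Omega_n=(\Omega-x_n)/\lambda_n$. After extraction there are thus three possibilities. In the first, $(x_n,\lambda_n)$ converges in $\R^3\times(0,\infty)$ and can be normalized to $(0,1)$. In the other two, $\lambda_n\to0$ and $\Omega_n$ converges to $\R^3$ or to a half-space. In each case $U$ vanishes outside the limit domain $\Omega_\infty$.

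Define $\tau_n$ by $\tau_n^{p-1}=\lambda_n^{3-p/2}$, and put $w_n(s,y)=\lambda_n^{1/2}u(t_n+\tau_ns,x_n+\lambda_ny)$. Then
\begin{equation}\label{eq:resc}
\lambda_n^{(3p-8)/(p-1)}\partial_s^2w_n-\Delta w_n+|\partial_sw_n|^{p-2}\partial_sw_n=f(w_n)\quad\text{in }(0,1)\times\Omega_n,
\end{equation}
and
\[
\int_0^1\|\partial_sw_n\|_p^p\dd s\le\delta(t_n)\to0,\qquad\int_0^1\|w_n\|_q^q\dd s\le K .
\]
The coefficient of $\partial_s^2w_n$ is bounded. This is the only place where $p\ge8/3$ is used.

Since $w_n(0)\to U$ in $L^2_{\rm loc}$, the first bound gives $w_n\to U$ in $L^2_{\rm loc}([0,1]\times\R^3)$. The second bound and $r<q$ then give $f(w_n)\to f(U)$ in $L^1_{\rm loc}$. Passing to the limit in \eqref{eq:resc}, we find $-\Delta U=f(U)$ in $\Omega_\infty$.

The Dirichlet problem for $-\Delta U=U^5$ in a half-space has no nonzero finite-energy solution; see \cite{EL} and \cite[Chapter~III]{St}. By \eqref{eq:orth}, at most one profile has parameters $(0,1)$. Thus the profiles are an equilibrium $\phi$, which we take to be zero if it is absent, and bubbles $U^1,\dots,U^k$. There are finitely many bubbles because $\|\nabla U^j\|_2^2\ge3d$. For $r<5$ we set $k=0$. Write
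\[
\rho_n=u(t_n)-\phi-\sum_{j=1}^kU^j_{x_n^j,\lambda_n^j}.
\]
Proposition~\ref{prop:profile}, or Rellich's theorem if $r<5$, gives
\begin{equation}\label{eq:Nstar}
N(t_n)\to N_*:=\|\phi\|_q^q+\sum_{j=1}^k\|U^j\|_6^6,\qquad I(u(t_n))=\|\nabla\rho_n\|_2^2+o(1).
\end{equation}
By \eqref{eq:E}, along the subsequence,
\begin{equation}\label{eq:defect}
\|u_t(t_n)\|_2^2+\|\nabla\rho_n\|_2^2\to2\kappa(N_\infty-N_*).
\end{equation}

\emph{Step 2: boundedness.} Let $K>N_\infty$, and suppose that $N(t)>K$ for arbitrarily large $t$. Lemma~\ref{lem:mean} provides $K$-regular times $t_n\to\infty$ with $N(t_n)=K$. The limit in \eqref{eq:defect} would then be negative. Hence $N$ and $\mathcal E$ are bounded, and Step 1 applies to every sequence $t_n\to\infty$. The next two steps prove that
\begin{equation}\label{eq:Nconv}
N(t)\to N_\infty\quad\text{as }t\to\infty .
\end{equation}

\emph{Step 3: the case $r=5$.} We argue as in \cite{Ar}. The limit points of the bounded continuous function $N$ at infinity form an interval. By \eqref{eq:Nstar} and Lemma~\ref{lem:count}, this interval is countable, so it is a single point. Identity \eqref{eq:mean} shows that the point is $N_\infty$.

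\emph{Step 4: the case $r<5$.} Here $f$ need not be analytic, and we use the averaged equation instead. Fix $t$ with $\delta=\delta(t)\le1$. For integers $j\ge0$ put $\omega_j=\omega(2^j)$ and
\[
\bar u_j=[u]_{2^j},\quad f_j=[f(u)]_{2^j},\quad g_j=[J'(u)]_{2^j},\quad b_j=\G g_j=\bar u_j-\G f_j,
\]
where $\G=(-\Delta)^{-1}$ as before. By Step 2, $b_j$ is bounded in $H_0^1$ and $f_j$ is bounded in $L^{q/r}$, uniformly in $j$ and $t$. Lemma~\ref{lem:av} gives
\begin{equation}\label{eq:gj}
\begin{gathered}
\|g_j\|_{p'}\le C(\omega_j^{p-1}+2^{-j}\omega_j),\qquad
\|\bar u_j-u(t)\|_p\le2^j\omega_j,\\
\omega_j\le(2^{-j}\delta)^{1/p}.
\end{gathered}
\end{equation}
In three dimensions $\G$ maps $L^1(\Omega)$ to $L^2(\Omega)$, so $\|b_j\|_2\le C(2^{-j}\delta)^{1/p}$. Since $q<6$, interpolation with $L^6$ yields
\begin{equation}\label{eq:bj}
\|b_j\|_q\le C(2^{-j}\delta)^\mu\quad\text{for some }\mu>0 .
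\end{equation}
We have $\omega(\tau)\le2\omega(\tau')$ whenever $\tau\le\tau'\le2\tau$. Thus \eqref{eq:hardy} shows that the numbers $e_j=2^j\omega_j^p+\omega_j^2$ satisfy $\sum_je_j\le C\delta^{2/p}$. By \eqref{eq:gj} and \eqref{eq:bj},
\begin{equation}\label{eq:tel}
\begin{aligned}
\|\nabla b_j\|_2^2-\|\nabla b_{j+1}\|_2^2
&=\langle g_j+g_{j+1},\bar u_j-\bar u_{j+1}\rangle-\langle f_j-f_{j+1},b_j+b_{j+1}\rangle\\
&\le Ce_{j+1}+C(2^{-j}\delta)^\mu .
\end{aligned}
\end{equation}
Moreover, for fixed $t$,
\[
\|\nabla b_j\|_2^2=\langle g_j,\bar u_j-u(t)\rangle+\langle g_j,u(t)\rangle-\langle f_j,b_j\rangle\to0\quad\text{as }j\to\infty .
\]
Indeed, the first term is $O(e_j)$ and the third is controlled by \eqref{eq:bj}. The second tends to zero because $g_j$ is bounded in $H^{-1}$ and tends to zero in $L^{p'}$, hence weakly in $H^{-1}$. Summing \eqref{eq:tel} over $j$ now gives
\begin{equation}\label{eq:g0}
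\|[J'(u)]_1\|_{H^{-1}}^2=\|\nabla b_0\|_2^2\le C(\delta^{2/p}+\delta^\mu).
\end{equation}

Apply Lemma~\ref{lem:mult} with $\eta=u(t)$. On $[t,t+1]$ we have $\|v\|_p\le\delta^{1/p}$, and hence $|Y|\le C\delta^{1/p}$. Averaging \eqref{eq:Y} against $\chi$ and using \eqref{eq:g0}, we find $[I(u)]_1\to0$ as $t\to\infty$. Also $[\|u_t\|_2^2]_1\to0$, so \eqref{eq:E} gives $[N]_1\to N_\infty$. Finally, interpolation between $L^2$ and $L^6$ shows that $\sup_{0\le s\le1}\|u(t+s)-u(t)\|_q\to0$. This proves \eqref{eq:Nconv}.

\emph{Step 5: conclusion.} Let $t_n\to\infty$ be arbitrary. By \eqref{eq:defect} and \eqref{eq:Nconv}, along a subsequence $u_t(t_n)\to0$ in $L^2$ and $\rho_n\to0$ in $\dot H^1$. In $\Omega$ we have
\[
J'(u(t_n))=-\Delta\rho_n+\Bigl(f(\phi)+\sum_{j=1}^kf\bigl(U^j_{x_n^j,\lambda_n^j}\bigr)-f(u(t_n))\Bigr).
\]
The term in parentheses tends to zero in $L^{q/r}$, because $\rho_n\to0$ and the parameters of distinct profiles are orthogonal. Thus $J'(u(t_n))\to0$ in $H^{-1}$, and \eqref{eq:PS} follows.

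\emph{Step 6: the energy of a global solution is nonnegative if $p<q$.} This is the argument of \cite{GT,LS}, which we recall for our class of solutions. Suppose that $H=-E$ is positive at some time $t_0$. Then $N\ge qH\ge qH(t_0)$ for $t\ge t_0$. Let $\alpha=\min\{\kappa,\,p'(1/p-1/q)\}>0$. Young's inequality gives
\[
|\langle\D(u_t),u\rangle|\le C(H')^{1/p'}N^{1/q}\le\kappa N+CH^{-\alpha}H' .
\]
Take $\eta=0$ in Lemma~\ref{lem:mult}, and set $\Psi=LH^{1-\alpha}+Y$. For a large constant $L$ we have $\Psi(t_0)>0$ and, by \eqref{eq:Y} and \eqref{eq:E},
\[
\Psi'\ge2\|u_t\|_2^2+\kappa N .
\]
Since $|Y|\le C\|u_t\|_2N^{1/q}$ and $\frac12+\frac1q\le1-\alpha$, we also have $\Psi\le C(\|u_t\|_2^2+N)^{1-\alpha}$. Hence $\Psi'\ge c\Psi^{1/(1-\alpha)}$ on $[t_0,\infty)$, which is impossible.\qed

\appendix
\section{Auxiliary results}

\begin{proposition}[Profile decomposition \cite{Ge,So}]\label{prop:profile}
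Let $(w_n)$ be bounded in $\dot H^1(\R^3)$. Along a subsequence there are at most countably many nonzero profiles $U^j\in\dot H^1(\R^3)$, with parameters $(x_n^j,\lambda_n^j)$ satisfying \eqref{eq:orth}, such that
\[
(\lambda_n^j)^{1/2}w_n(x_n^j+\lambda_n^j\,\cdot)\rightharpoonup U^j\ \text{ in }\dot H^1,\qquad
\|w_n\|_6^6\to\sum_j\|U^j\|_6^6 .
\]
Moreover, for each finite $k$,
\[
\|\nabla w_n\|_2^2=\sum_{j\le k}\|\nabla U^j\|_2^2+\Bigl\|\nabla\Bigl(w_n-\sum_{j\le k}U^j_{x_n^j,\lambda_n^j}\Bigr)\Bigr\|_2^2+o(1).
\]
\end{proposition}

The next lemma is a standard consequence of analyticity. For $\R^3$ it appears in \cite{Ar}.

\begin{lemma}[Critical values]\label{lem:count}
Let $r=5$. The functional $J$ has at most countably many critical values on $H_0^1(\Omega)$, and likewise on $\dot H^1(\R^3)$.
\end{lemma}

\begin{proof}
On either space $J$ is a continuous polynomial. At a critical point $U$, its Hessian is a compact perturbation of the identity, because $U^4\in L^{3/2}$. We apply the Lyapunov--Schmidt reduction with the analytic implicit function theorem. It identifies the critical points near $U$ with those of a real analytic function of finitely many variables, and it preserves the critical values. By the {\L}ojasiewicz gradient inequality, such a function is locally constant on its critical set. Hence $J$ is locally constant on its own critical set, which is separable.
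\end{proof}

\begin{lemma}[Finite genus]\label{lem:genus}
Let $2<q\le6$ and $K>0$. The set
\[
\Sigma=\{w\in H_0^1(\Omega):\|w\|_q=1,\ \|\nabla w\|_2^2\le K\}
\]
admits an odd continuous map into $\R^m\setminus\{0\}$ for some $m$.
\end{lemma}

\begin{proof}
Let $(c_i(w))_{i\ge1}$ be the coefficients of $w$ in a smooth wavelet basis normalized in $\dot H^1(\R^3)$. The wavelet characterization of $\dot H^1$ and the refined Sobolev inequality \cite{GMO,Ja} give
\[
\sum_ic_i(w)^2\le C\|\nabla w\|_2^2,\qquad
\|w\|_6\le C\|\nabla w\|_2^{1/3}\sup_i|c_i(w)|^{2/3}.
\]
The norm $\|w\|_6$ is bounded below on $\Sigma$. Hence there are $b>0$ and $m\in\mathbb N$ such that each $w\in\Sigma$ has at least one and at most $m$ coefficients with $|c_i(w)|>b$.

Put $\tilde c_i=\operatorname{sgn}(c_i)\max\{|c_i|-b,0\}$. The map $w\mapsto(\tilde c_i(w))_i$ is odd and Lipschitz into $\ell^2$. It is also Lipschitz into $\ell^1$, since each image has at most $m$ nonzero entries. Thus
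\[
w\mapsto\Bigl(\sum_{i\ge1}\tilde c_i(w)\,i^{-j}\Bigr)_{j=0}^{m-1}
\]
is odd and continuous on $\Sigma$. It has no zero, because a Vandermonde matrix with distinct nodes is invertible.
\end{proof}

\end{document}
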